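\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[labelfont=bf]{caption}
\usepackage{enumerate}
\usepackage{float}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\title{The critical radius of two-disk compound symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\zeta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\maketitle

\begin{abstract}
\noindent We study the group generated by rotations of order $n$ of two overlapping disks of radius $r$ centred at $\pm1$. We show that the critical radius at which this group becomes infinite equals $\sqrt{5-4\cos(2\pi/n)}+O(n^{-6})$, and that the main term is a lower bound for every $n$. We also prove that a two-disk group is infinite at its critical radius, and that every infinite two-disk group has an infinite orbit.
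\end{abstract}

\section{Introduction}
\label{secIntro}

Given $r_1,r_2>0$, let $D_1=\{z\in\C: |z+1|\leq r_1\}$ and $D_2=\{z\in\C: |z-1|\leq r_2\}$. Given integers $n_1,n_2\geq 2$, put $\z_j=e^{2\pi i/n_j}$ and consider the rotations
\[
\alpha(z)=-1+\z_1(z+1),\qquad \beta(z)=1+\z_2(z-1).
\]
Let $a$ be the bijection of $\C$ which agrees with $\alpha$ on $D_1$ and fixes all other points, and define $b$ in the same way from $\beta$ and $D_2$. The group $GG_{n_1,n_2}(r_1,r_2)=\langle a,b\rangle$ is called a \textit{two-disk compound symmetry group}. Its elements are piecewise isometries, and it describes the moves of a puzzle made of two interlocking wheels. When $n_1=n_2=n$ and $r_1=r_2=r$, we write $GG_n(r)$.

If the disks are disjoint, then the group is finite. The orbits grow with the radii, and may eventually become infinite. The number
\[
r_c(n)=\inf\{r>0\mid GG_n(r)\text{ is infinite}\}
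\]
is called the \textit{critical radius}, and the basic problem about these groups is to locate it.

The groups of such puzzles were considered by Kretschmer in \cite{kretschmer}. In \cite[Theorem 1]{hkrsv}, Hearn, Kretschmer, Rokicki, Streeter and Vergo showed that $r_c(n)<\infty$ for $n=5$ and $n\geq 7$, that is, for the non-crystallographic orders. Their construction gives $r_c(n)\leq 4$. They also proved that $GG_5(r)$ is infinite for $r=\sqrt{3+\varphi}$, where $\varphi$ is the golden ratio, proposed closed forms for $n=8,10,12$, and estimated $r_c(n)$ for $n\leq 100$ by following orbits with at least $10^{10}$ points on a computer. They asked for a general formula for the critical radius and whether it is always algebraic. They also conjectured that the group is infinite at the critical radius itself, and asked whether every infinite two-disk group has an infinite orbit, or an element of infinite order.

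In this paper, we compare $r_c(n)$ with the algebraic number
\[
\rho_n=|2-e^{2\pi i/n}|=\sqrt{5-4\cos(2\pi/n)}.
\]
Our main result, Theorem \ref{thmMain}, states that there is an absolute constant $C$ such that
\begin{equation}
\label{eqnMain}
\rho_n\leq r_c(n)\leq \rho_n+Cn^{-6}
\end{equation}
for $n=5$ and all $n\geq 7$. This answers the question of a general formula up to an error $O(n^{-6})$. To our knowledge, it had not previously been proved even that $r_c(n)\to1$. In Theorem \ref{thmOrbit} we prove the conjecture mentioned above and answer the question about infinite orbits. We do not decide whether $r_c(n)$ is algebraic, nor whether elements of infinite order always exist.

Both inequalities in \eqref{eqnMain} come from a pair of auxiliary disks which are tangent when $r=\rho_n$. For smaller $r$ there is a gap between them. The gap prevents paths in an orbit from branching, and this forces the orbits to be finite. For slightly larger $r$ the overlap can be used to construct two non-commuting rotations on a very small rectangle. We show in Theorem \ref{thmModule} that the orbit of every point of this rectangle then contains a copy of a cyclotomic cut-and-project set.

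The rest of the paper has three sections. In Section \ref{secOrbits} the size of the group is related to the size of its orbits. In Section \ref{secGap} a finiteness criterion is proved for arbitrary orders and radii. In Section \ref{secCalc} infinite orbits are constructed, and \eqref{eqnMain} is deduced and compared with the numerical data of \cite{hkrsv}.

\section{Infinite groups and infinite orbits}
\label{secOrbits}

In this section we fix $n_1,n_2$ and write $G=GG_{n_1,n_2}(r_1,r_2)$. Maps are composed from right to left.

Let $\Gamma$ be the group of Euclidean isometries generated by $\alpha$ and $\beta$, and let $N=\operatorname{lcm}(n_1,n_2)$. The linear part of an element of $\Gamma$ is an $N$-th root of unity. Hence $\gamma^N$ is a translation for every $\gamma\in\Gamma$, and the stabiliser in $\Gamma$ of a point has at most $N$ elements.

Given $z\in\C$, form a subgraph of the Cayley graph of $\Gamma$ by joining $\gamma$ to $\alpha\gamma$ if $\gamma z\in D_1$, and to $\beta\gamma$ if $\gamma z\in D_2$. Let $\Gamma(z,r_1,r_2)$ be the vertex set of the component of the identity. The orbit $Gz$ is the image of this set under $\gamma\mapsto\gamma z$, so
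\begin{equation}
\label{eqnCompare}
\#Gz\leq \#\Gamma(z,r_1,r_2)\leq N\cdot\#Gz.
\end{equation}

\begin{lem}
\label{lemClosed}
For each $k\geq 2$, the set
\[
X_k=\{(z,r_1,r_2)\in\C\times\R_{>0}^2\mid \#\Gamma(z,r_1,r_2)\geq k\}
\]
is closed in $\C\times\R_{>0}^2$. If $(z,r_1,r_2)\in X_k$, then $z\in D_1\cup D_2$.
\end{lem}

\begin{proof}
The Cayley graph of $\Gamma$ contains finitely many trees which have $k$ vertices, one of which is the identity. A triple belongs to $X_k$ if and only if all edges of one of these trees are present in the corresponding subgraph. The presence of a given edge is a closed condition, since the disks are closed. Finally, if $z\notin D_1\cup D_2$, then the identity is an isolated vertex.
\end{proof}

\begin{thm}
\label{thmOrbit}
The group $GG_{n_1,n_2}(r_1,r_2)$ is infinite if and only if it has an infinite orbit. The set of $(r_1,r_2)\in\R_{>0}^2$ for which this happens is closed, and is preserved by increasing either radius. In particular, $GG_n(r)$ is infinite if and only if $r\geq r_c(n)$.
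\end{thm}

\begin{proof}
Suppose that every orbit has at most $k$ points. Numbering the points of an orbit gives a homomorphism from $G$ to the symmetric group on $k$ letters. The kernels of these homomorphisms have trivial intersection. Since $G$ is finitely generated, there are only finitely many such homomorphisms, and so $G$ is finite.

Suppose now that $G$ is infinite. By the above, \eqref{eqnCompare} and Lemma \ref{lemClosed}, the sets $\{z\mid (z,r_1,r_2)\in X_k\}$ are non-empty and compact. They are nested, so they have a common point, and the orbit of this point is infinite by \eqref{eqnCompare}. The converse is clear.

It follows that $G$ is infinite precisely when $(z,r_1,r_2)\in\bigcap_kX_k$ for some $z$. This intersection is closed, and $z$ stays bounded when the radii do. Hence its projection to $\R_{>0}^2$ is closed. Monotonicity holds because increasing a radius does not remove any edges.
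\end{proof}

\section{A criterion for finiteness}
\label{secGap}

In this section we keep the notation of Section \ref{secOrbits} and assume that
\begin{equation}
\label{eqnGap}
r_1+r_2<2|\z_1+\z_2-1|.
\end{equation}

\begin{lem}
\label{lemGap}
For $\epsilon\in\{1,-1\}$, there is no $z\in\C$ with $\alpha^{\epsilon}z\in D_2$ and $\beta^{\epsilon}z\in D_1$.
\end{lem}

\begin{proof}
The disks $\alpha^{-\epsilon}D_2$ and $\beta^{-\epsilon}D_1$ have centres $2\z_1^{-\epsilon}-1$ and $1-2\z_2^{-\epsilon}$. The distance between these centres is $2|\z_1+\z_2-1|$, so the disks are disjoint by \eqref{eqnGap}.
\end{proof}

Let $L=D_1\cap D_2$. Let $M$ be the set of $z\in L$ such that $\alpha^kz\in L$ and $\beta^lz\in L$ for some $k\not\equiv0\pmod{n_1}$ and some $l\not\equiv 0\pmod{n_2}$. Note that $M$ is compact.

\begin{lem}
\label{lemNoBranch}
For each $z\in M$ there is at most one non-zero $k\in\Z/n_1\Z$ with $\alpha^kz\in M$, and at most one non-zero $l\in\Z/n_2\Z$ with $\beta^lz\in M$.
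\end{lem}

\begin{proof}
Let $I(z)=\{k\in\Z/n_1\Z\mid \alpha^kz\in D_2\}$. The intersection of a circle and a disk is connected, so $I(z)$ consists of cyclically consecutive residues. It contains $0$ and at least one more residue. Hence at least one of $\alpha z,\alpha^{-1}z$ belongs to $D_2$. In the same way, at least one of $\beta z,\beta^{-1}z$ belongs to $D_1$.

By Lemma \ref{lemGap}, it follows that $I(z)$ does not contain both $1$ and $-1$. Thus $I(z)$ is a proper arc of $\Z/n_1\Z$, and $0$ is one of its two endpoints. If $\alpha^kz\in M$, then the same holds for $I(\alpha^kz)=I(z)-k$. Therefore a non-zero such $k$ must be the other endpoint of $I(z)$. The proof for $\beta$ is identical.
\end{proof}

We now combine this with an observation which is standard for piecewise isometries (see \cite{goetz} for an introduction to the subject): two points keep their distance for as long as they have the same itinerary.

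\begin{thm}
\label{thmFinite}
If $r_1+r_2<2|\z_1+\z_2-1|$, then $GG_{n_1,n_2}(r_1,r_2)$ is finite.
\end{thm}

\begin{proof}
Suppose that $G$ is infinite. By Theorem \ref{thmOrbit} it has an infinite orbit $\mathcal O$. Form a graph on $\mathcal O\cap L$ by joining two distinct points if a power of $\alpha$ or of $\beta$ maps one to the other. A point which is moved by both $a$ and $b$ lies in $L$. It follows that this graph is connected, and that every point of $\mathcal O$ lies in the $\langle a\rangle$-orbit or the $\langle b\rangle$-orbit of a vertex. In particular, the graph is infinite.

Since the graph is locally finite, it contains a geodesic ray $z_0,z_1,z_2,\ldots$. Write $z_{j+1}=\gamma_jz_j$, where $\gamma_j$ is a non-trivial power of $\alpha$ or $\beta$. Two consecutive steps of the same kind could be shortened, so powers of $\alpha$ and $\beta$ alternate. Hence $z_j\in M$ for all $j\geq1$.

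By Lemma \ref{lemNoBranch}, the compact sets $M\cap\alpha^{-k}M$, $0<k<n_1$, are pairwise disjoint, and so are the sets $M\cap\beta^{-l}M$, $0<l<n_2$. Choose $\delta>0$ so that distinct sets within either family are at distance greater than $\delta$. If $j,j'\geq1$ have the same parity and $|z_j-z_{j'}|<\delta$, then $\gamma_j=\gamma_{j'}$, and therefore
\[
|z_{j+1}-z_{j'+1}|=|z_j-z_{j'}|<\delta.
\]

As $L$ is bounded, there are $j\geq 1$ and an even $q>0$ with $|z_j-z_{j+q}|<\delta$. By induction, $\gamma_{i+q}=\gamma_i$ for all $i\geq j$. With $\gamma=\gamma_{j+q-1}\cdots\gamma_j\in\Gamma$, we obtain $z_{j+mq}=\gamma^mz_j$ for all $m\geq0$. These points lie in $L$, so the translation $\gamma^N$ is trivial. Thus $z_{j+Nq}=z_j$, which is impossible on a geodesic ray.
\end{proof}

\section{Calculation of $r_c(n)$}
\label{secCalc}

In this section we construct infinite orbits of $G=GG_n(r)$ for large $n$ and $r$ slightly greater than $\rho_n$. Let $\theta=\frac{2\pi}{n}$ and $\z=e^{i\theta}$. For every real $s$, we write $\z^s$ for $e^{is\theta}$. We assume throughout that $n\geq 8$ and $r\geq\rho_n$. Implied constants never depend on $n$ or $r$.

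\subsection{A change of coordinates}
\label{secCoord}

The map $z\mapsto -z$ conjugates $a$ to $b$, and hence normalises $G$. Let
\[
F(z)=-\beta(\alpha(z))=-\z^2z-(1-\z)^2.
\]
Suppose that $z$ and $F(z)$ both lie in $D_1$. Then $\beta\alpha z\in D_2$, and so $\alpha z\in D_2$. Hence $-F(z)=b(a(z))\in Gz$. By induction,
\begin{equation}
\label{eqnRule}
z,F(z),\ldots,F^k(z)\in D_1\quad\Longrightarrow\quad (-1)^kF^k(z)\in Gz.
\end{equation}

Let $\kappa=1-\cos\theta$. The map $F$ is a rotation about $\kappa/\cos\theta$. We introduce a new coordinate $\omega$ by
\begin{equation}
\label{eqnOmega}
z=\frac{\kappa}{\cos\theta}(1-\z^{-2}\omega),
\end{equation}
and write $\omega\sim\omega'$ if the corresponding points lie in the same $G$-orbit. In this coordinate, $F$ becomes $\omega\mapsto-\z^2\omega$, and $z\mapsto-z$ becomes $\omega\mapsto 2\z^2-\omega$.

\begin{lem}
\label{lemRule}
Let $k$ be a positive odd integer and let $\omega\in\C$. Suppose that
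\begin{equation}
\label{eqnCondition}
\re\big((-\z^2)^j\omega\big)-\cos2\theta+\frac{\kappa}{2}\big(|\omega|^2-1\big)\leq\frac{r-\rho_n}{\theta^2}
\end{equation}
for all integers $j$ with $-1\leq j\leq k-1$. Then $\omega\sim 2\z^2-(-\z^2)^k\omega$.
\end{lem}

\begin{proof}
Let $z$ correspond to $\omega$ and put $\omega_j=(-\z^2)^j\omega$. By \eqref{eqnOmega} we have
\[
(F^{j+1}(z)+1)\cos\theta=1+\kappa\omega_j.
\]
Also $1+\kappa\z^2=\z(2-\z)\cos\theta$, which has modulus $\rho_n\cos\theta$. The left-hand side of \eqref{eqnCondition} is therefore equal to
\[
\frac{|1+\kappa\omega_j|^2-|1+\kappa\z^2|^2}{2\kappa}=\frac{\big(|F^{j+1}(z)+1|^2-\rho_n^2\big)\cos^2\theta}{2\kappa}.
\]
Since $2\kappa\leq\theta^2$, $\cos^2\theta\geq\frac12$ and $r+\rho_n\geq2$, the right-hand side of \eqref{eqnCondition} is at most $(r^2-\rho_n^2)\cos^2\theta/(2\kappa)$. Thus $z,F(z),\ldots,F^k(z)\in D_1$, and the result follows from \eqref{eqnRule}.
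\end{proof}

\subsection{Two rotations on a small rectangle}
\label{secRotations}

For real $u,s$, let
\[
[u,s]=(1+\theta^2u)\z^s,\qquad p(s)=\frac{s^2}{2}-2.
\]
If $u$ and $s$ are bounded, then
\begin{equation}
\label{eqnTaylor}
\re[u,s]=\cos2\theta+\theta^2(u-p(s))+O(\theta^4),\qquad \im[u,s]=s\theta+O(\theta^3).
\end{equation}
These error terms determine the shape of the neighbourhoods that we use. Given $X\in\C$ and $A>0$, let
\[
R(X,A)=\{X+\theta^4x_1+i\theta^3x_2\mid x_1,x_2\in(-A,A)\}.
\]

Let $y$ be the unique number in $[4,6)$ with $y\equiv \frac n4+1\pmod 2$. For $s,t\in\{y,y+4\}$, define the isometry
\[
T_{s,t}(\omega)=2\z^2-\z^{4-s-t}\omega.
\]
We say that $T_{s,t}$ is a \textit{passage from $X$ to $X'$} if there is a real $u$ such that
\begin{equation}
\label{eqnPassage}
-2\leq u\leq p(\min(s,t)),\qquad X=[u,s],\qquad X'=[p(t-4)+p(t)-u,\,t].
\end{equation}
Note that all parameters in \eqref{eqnPassage} are bounded independently of $n$.

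\begin{lem}
\label{lemPassage}
For every $A>0$ there are constants $A',C,n_0$ such that the following holds whenever $n\geq n_0$ and $T$ is a passage from $X$ to $X'$.
\begin{enumerate}[(i)]
\item We have $T(R(X,A))\subset R(X',A')$ and $T^{-1}(R(X',A))\subset R(X,A')$.
\item If $r\geq\rho_n+C\theta^6$, then $\omega\sim T(\omega)$ for all $\omega\in R(X,A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=T_{s,t}$ and let $u$ be as in \eqref{eqnPassage}. Implied constants in this proof may depend on $A$.

(i) We have $T(X)=2\z^2-[u,4-t]$. Since $p$ is even, \eqref{eqnTaylor} gives
\begin{align*}
\re T(X)&=\cos2\theta+\theta^2(p(t-4)-u)+O(\theta^4)=\re X'+O(\theta^4),\\
\im T(X)&=t\theta+O(\theta^3)=\im X'+O(\theta^3).
\end{align*}
The linear parts of $T$ and $T^{-1}$ are $-1+O(\theta)$. Multiplication by such a number maps $R(0,A)$ into a rectangle $R(0,O(1))$, and both inclusions follow.

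(ii) Define $k$ by $2k=\frac n2+4-s-t$. Since $s+t\equiv 2y\equiv\frac n2+2\pmod4$, this is an odd integer, and it is positive for large $n$. As $\z^{n/2}=-1$, we have $(-\z^2)^k=\z^{4-s-t}$. By Lemma \ref{lemRule}, it remains to verify \eqref{eqnCondition} for $-1\leq j\leq k-1$.

If $j$ is even, then $0\leq j\leq k-1$, and $(-\z^2)^jX$ has argument
\[
(s+2j)\theta\in[s\theta,\ \pi-(t-2)\theta].
\]
If $j$ is odd, then $-1\leq j\leq k-2$, and $(-\z^2)^jX$ has argument
\[
(s+2j)\theta-\pi\in[-\pi+(s-2)\theta,\ -t\theta].
\]
In both cases the argument is at distance at least $m\theta$ from $2\pi\Z$, where $m=\min(s,t)$.

For $\omega\in R(X,A)$ we have $\z^{-s}\omega=1+\theta^2u+O(\theta^4)+iO(\theta^3)$, with real error terms. Hence $|\omega|=1+\theta^2u+O(\theta^4)$ and $\arg\omega=s\theta+O(\theta^3)$. Using $u\leq p(m)$, we obtain
\begin{align*}
\re\big((-\z^2)^j\omega\big)&\leq|\omega|\cos\big(m\theta+O(\theta^3)\big)\\
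&=\cos2\theta+\theta^2(u-p(m))+O(\theta^4)\leq\cos2\theta+O(\theta^4),
\end{align*}
uniformly in $j$. Also $\kappa(|\omega|^2-1)=O(\theta^4)$. The right-hand side of \eqref{eqnCondition} is at least $C\theta^4$, so \eqref{eqnCondition} holds if $C$ is large enough.
\end{proof}

We now arrange passages into closed loops. Consider the four points
\[
P=[p(y),y],\quad P'=[p(y-4),y],\quad Q=[p(y+4),y+4],\quad Q'=[p(y),y+4].
\]
It is immediate from \eqref{eqnPassage} that
\begin{itemize}
\item $T_{y,y}$ is a passage from $P$ to $P'$, and from $P'$ to $P$;
\item $T_{y,y+4}$ is a passage from $P$ to $Q$;
\item $T_{y+4,y+4}$ is a passage from $Q$ to $Q'$, and from $Q'$ to $Q$.
\end{itemize}
Define the isometries
\[
g=T_{y,y}^2,\qquad h=T_{y,y+4}^{-1}\,T_{y+4,y+4}^2\,T_{y,y+4}.
\]

\begin{lem}
\label{lemWords}
Let $A>0$ and let $W$ be a fixed word in $g^{\pm1},h^{\pm1}$. There are constants $A',C,n_0$ such that for $n\geq n_0$ we have $W(R(P,A))\subset R(P,A')$, and if in addition $r\geq\rho_n+C\theta^6$, then $\omega\sim W(\omega)$ for all $\omega\in R(P,A)$.
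\end{lem}

\begin{proof}
The word $W$ describes a closed path from $P$ to $P$ which consists of a fixed number of passages, each followed forwards or backwards. By repeated use of Lemma \ref{lemPassage} (i), there is $A'$ such that the successive images of $R(P,A)$ lie in the rectangles $R(X,A')$, where $X$ runs through the points of the path. Now apply Lemma \ref{lemPassage} (ii), with $A'$ in place of $A$, to each step. This also covers the backward steps, since $\sim$ is symmetric.
\end{proof}

\begin{lem}
\label{lemRotations}
Let $n>90$ and let $\lambda$ be the linear part of $g$. Then $\lambda=\z^{-\ell}$ for an integer $8\leq\ell\leq15$, the number $\lambda$ is not real, and $\mu:=\lambda+\lambda^{-1}$ is irrational. The commutator $ghg^{-1}h^{-1}$ is a translation by some $\tau\neq0$.
\end{lem}

\begin{proof}
We have $\lambda=\z^{8-4y}$, and $4y$ is an integer in $[16,24)$. Since $0<\ell\theta<\frac\pi3$, the number $\lambda$ is not real and $1<\mu<2$. As $\mu$ is an algebraic integer, it is irrational.

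The linear part of $h$ is $\z^{-8-4y}\neq1$, so $g$ and $h$ are both non-trivial rotations. The fixed point of $T_{s,s}$ is
\[
\frac{2\z^2}{1+\z^{4-2s}}=\frac{\z^s}{\cos((s-2)\theta)}.
\]
Since $T_{y,y+4}(\omega)=T_{y+4,y+4}(\z^4\omega)$, the centres of $g$ and $h$ are
\[
\frac{\z^y}{\cos((y-2)\theta)}\qquad\text{and}\qquad\frac{\z^y}{\cos((y+2)\theta)},
\]
respectively. These are distinct, so $g$ and $h$ do not commute. Their commutator has linear part $1$, and is therefore a non-zero translation.
\end{proof}

\subsection{Cut-and-project sets in orbits}
\label{secModule}

Conjugating the translation by $\tau$ with $g$ and $g^{-1}$ produces two parallel translations with irrational ratio. This is the familiar mechanism behind the crystallographic restriction, and related arguments are used in \cite{hkrsv}. Here all steps have to take place within a small rectangle, which is arranged by the following elementary lemma.

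\begin{lem}
\label{lemWalk}
Let $\omega,\omega',v_1,\ldots,v_m\in\C$ and suppose that $\omega'-\omega\in\Z v_1+\cdots+\Z v_m$. Let $J$ be the line segment from $\omega$ to $\omega'$. Then $\omega$ can be joined to $\omega'$ by steps of the form $\pm v_i$, in such a way that all points visited lie in $J+[-1,1]v_1+\cdots+[-1,1]v_m$.
\end{lem}

\begin{proof}
Write $\omega'-\omega=\sum_ik_iv_i$ with $k_i\in\Z$. Follow the point $\omega+\sum_i\lfloor xk_i\rfloor v_i$ as $x$ increases from $0$ to $1$, carrying out simultaneous jumps one at a time. The coefficient of $v_i$ always differs from $xk_i$ by at most $1$.
\end{proof}

\begin{thm}
\label{thmModule}
There are absolute constants $C,n_0$ with the following property. If $n\geq n_0$ and $r\geq\rho_n+Cn^{-6}$, then there are a non-empty open set $U\subset\C$, a number $\tau'\in\C\setminus\{0\}$ and an integer $8\leq\ell\leq15$ such that the $GG_n(r)$-orbit of every $z\in U$ contains
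\[
(z+\tau'\Z[\z^\ell])\cap U.
\]
This set is dense in $U$. In particular, $GG_n(r)$ is infinite.
\end{thm}

\begin{proof}
Let $\lambda,\mu,\tau$ be as in Lemma \ref{lemRotations}, and put $f=ghg^{-1}h^{-1}$. The words
\begin{equation}
\label{eqnWords}
f,\qquad f':=(gfg^{-1})(g^{-1}fg),\qquad gfg^{-1},\qquad gf'g^{-1}
\end{equation}
are the translations by $\tau$, $\mu\tau$, $\lambda\tau$ and $\mu\lambda\tau$, respectively. These four vectors generate the group
\[
\Lambda=(\Z+\mu\Z)\tau+(\Z+\mu\Z)\lambda\tau,
\]
which is dense in $\C$ by Lemma \ref{lemRotations}.

By the first part of Lemma \ref{lemWords}, there is an absolute constant $A$ such that, for large $n$, the open rectangle $K=R(P,A)$ contains $g(P)$ and the images of $P$ under the words \eqref{eqnWords}. By the second part, we may choose $C$ and $n_0$ so that $\omega\sim W(\omega)$ for all $\omega\in R(P,5A)$, whenever $W$ is $g$ or one of the words \eqref{eqnWords}. Let
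\[
S=\{v\in\C\mid \omega\sim\omega+v\text{ for all }\omega\in K\cap(K-v)\}.
\]
We will show that $\tau\Z[\lambda]\subset S$.

Firstly, apply Lemma \ref{lemWalk} to the four generators of $\Lambda$ and two points of $K$ which differ by an element of $\Lambda$. The resulting path stays in $R(P,5A)$. Hence $\Lambda\subset S$.

Next, choose $\delta>0$ so that the disks of radius $2\delta$ about $P$ and $g(P)$ lie in $K$. We claim that if $v\in S$ and $|v|<\delta$, then $\lambda v\in S$. Indeed, suppose that $\omega,\omega+\lambda v\in K$. Since $\Lambda$ is dense, there is $w\in\Lambda$ with $|\omega+w-g(P)|<\delta$. Put $\omega_1=g^{-1}(\omega+w)$. The points $\omega_1$ and $\omega_1+v$ are within distance $2\delta$ of $P$, and their images under $g$ are within distance $2\delta$ of $g(P)$. Thus all four points lie in $K$, and
\[
\omega\sim\omega+w=g(\omega_1)\sim\omega_1\sim\omega_1+v\sim g(\omega_1+v)=\omega+\lambda v+w\sim\omega+\lambda v.
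\]
This proves the claim.

By the Euclidean algorithm, $\Z+\mu\Z$ has a basis consisting of two arbitrarily small numbers. Hence for each $\epsilon\in(0,\delta)$, the group $\Lambda$ is generated by four vectors of length less than $\epsilon$. Since $\tau\Z[\lambda]=\sum_{j=0}^{n-1}\lambda^j\Lambda$, the claim shows that $\tau\Z[\lambda]$ is generated by $4n$ elements of $S$, each of length less than $\epsilon$.

Now take $\omega,\omega'\in K$ with $\omega'-\omega\in\tau\Z[\lambda]$. Since $K$ is open and convex, it contains the $4n\epsilon$-neighbourhood of the segment from $\omega$ to $\omega'$ if $\epsilon$ is small enough. Lemma \ref{lemWalk}, applied to these $4n$ generators, gives $\omega\sim\omega'$. Thus $\tau\Z[\lambda]\subset S$.

Finally, $\Z[\lambda]=\Z[\z^\ell]$, and $\tau\Z[\lambda]$ is dense since it contains $\Lambda$. The theorem follows on returning to the coordinate $z$ by the similarity \eqref{eqnOmega}.
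\end{proof}

\begin{rem}
Let $2d$ be the degree of $\mathbb{Q}(\z^\ell)$. The Minkowski embedding identifies $\Z[\z^\ell]$ with a lattice in $\C\times\C^{d-1}$. The elements $x$ with $z+\tau'x\in U$ are those whose first coordinate lies in the window $(U-z)/\tau'$, and their remaining coordinates form a cut-and-project set in $\C^{d-1}$, see \cite[Ch.\ 7]{baakegrimm}. The appearance of quasicrystals beyond the critical radius is mentioned as an observation in \cite{hkrsv}.
\end{rem}

We can now prove the main result.

\begin{thm}
\label{thmMain}
There is an absolute constant $C$ such that for $n=5$ and all $n\geq7$ we have
\[
0\leq r_c(n)-\sqrt{5-4\cos(2\pi/n)}\leq \frac{C}{n^6}.
\]
In particular,
\[
r_c(n)=1+\frac{4\pi^2}{n^2}-\frac{28\pi^4}{3n^4}+O(n^{-6}).
\]
\end{thm}

\begin{proof}
For $n_1=n_2=n$ and $r_1=r_2=r$, condition \eqref{eqnGap} reads $r<|2\z-1|=\rho_n$. The lower bound thus follows from Theorem \ref{thmFinite}. For $n\geq n_0$, the upper bound follows from Theorem \ref{thmModule}. For the finitely many remaining values of $n$ we have $r_c(n)<\infty$ by \cite[Theorem 1]{hkrsv}, so these are covered by increasing $C$. Finally, $\rho_n^2=1+2\theta^2-\frac16\theta^4+O(\theta^6)$ gives $\rho_n=1+\theta^2-\frac{7}{12}\theta^4+O(\theta^6)$.
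\end{proof}

In Table \ref{table1}, the main term $\rho_n$ is compared with the computer estimates in \cite[Appendix A]{hkrsv}, which are expected there to be accurate to about five decimal places. These estimates are not used in the proofs.

\begin{table}[H]
\centering
\begin{tabular}{lll}
\hline
\rule{0pt}{3ex}$n$\qquad\qquad & $\rho_n$\qquad\qquad\qquad & Estimate of $r_c(n)$\\
\hline
$30$ & $1.042789$ & $1.043758$\\
$40$ & $1.024327$ & $1.024352$\\
$50$ & $1.015648$ & $1.015651$\\
$60$ & $1.010897$ & $1.010908$\\
$80$ & $1.006146$ & $1.006146$\\
$100$ & $1.003939$ & $1.003939$\\
\hline
\end{tabular}
\caption{The numbers $\rho_n=\sqrt{5-4\cos(2\pi/n)}$, rounded to six decimal places, and the numerical estimates of $r_c(n)$ from \cite{hkrsv}.}
\label{table1}
\end{table}

The difference between the two columns is not monotone in $n$, as the rows $n=50$ and $n=60$ show. A possible explanation is that the next term depends on the residue class of $n$: the parameter $y$ in Section \ref{secRotations} is determined by $n$ modulo $8$. We have not proved that the exponent $6$ in Theorem \ref{thmMain} is optimal.

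\end{document}
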